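\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Tail}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title{Equilibrium states of hom-shifts, folding and the global Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A60; Secondary 37B51, 60G60, 82B20}
\keywords{Markov random field, equilibrium state, hom-shift, global Markov property, symmetry breaking, entropy minimality}

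\begin{document}

\begin{abstract}
A stationary Markov random field on $\Z$ is a Markov chain, and an irreducible reversible chain has period at most two. We extend this picture to $\Z^d$, at all temperatures, for nearest neighbor interactions having the symmetries of the lattice. For every such interaction on $\Z^2$, with arbitrary hard constraints, each periodic equilibrium state is invariant under all parity-preserving automorphisms, is Markov across every coordinate and diagonal line, and has a trivial tail if it is ergodic for the even translations. The chessboard is therefore the only crystal which these models can form. The same holds in every dimension when the matrix of edge weights is positive and invertible. We also prove that the hom-shift of any finite connected graph is entropy minimal, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{isotropic interaction} on a finite alphabet $\A$ is a symmetric matrix $T$ with non-negative entries. It gives a configuration $x\in\A^{\Z^d}$ the formal weight $\prod T(x_u,x_v)$, the product being over the edges of $\Z^d$. The configurations with no vanishing factor are the homomorphisms from $\Z^d$ to a finite graph $\HH$, and they form a \emph{hom-shift}. Examples are the Ising, Potts and hard-core models and proper colorings, among them the $3$-colored chessboard. When there is a safe symbol, the Hammersley-Clifford Theorem says that every Markov specification with the symmetries of the lattice arises in this way. The phases of the model are its \emph{equilibrium states}, the periodic measures of maximal pressure. When $T$ takes only the values $0$ and $1$ they are the measures of maximal entropy.

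For $d=1$ every stationary Markov random field is a Markov chain \cite{CHMMP}. If $\HH$ is connected, the shift-invariant equilibrium state is unique, reversible, fully supported, and mixing up to a period of two. For $d\ge2$ uniqueness fails. Do the other properties survive? Can a phase omit an allowed pattern, break the symmetry between the axes, or have period three? Is it a Markov chain of hyperplanes?

For interactions which are not isotropic all of this can go wrong. Independent low temperature Ising planes stacked in $\Z^3$ have phases of every period. Block gluing shifts of finite type may have proper subshifts of full entropy \cite{BPS}. Extremal Gibbs states, even shift-invariant ones, may fail to have the \emph{global} Markov property, in which the separating set is allowed to be infinite \cite{Kessler,Israel}; see the survey \cite{vELP}.

The positive results known to us need further structure. The global Markov property holds under Dobrushin's uniqueness condition and for the extreme states of attractive systems \cite{Follmer,Goldstein}, and Kuik treated equilibrium states which are determined by their correlations in a strip \cite{Kuik}. Goldstein, Kuik and Schlijper \cite{GKS} proved a weak form of it for all equilibrium states, and observed that global Markov properties exclude some kinds of symmetry breaking. The structure of the phases has been determined for the Ising model \cite{Bodineau}, for height functions by cluster swapping \cite{Sheffield,CPST}, and for colorings and many other spin systems in sufficiently high dimension \cite{PS1,PS2}.

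A shift space is \emph{entropy minimal} if every proper subshift has smaller entropy. Strongly irreducible shifts of finite type have this property \cite{MS}. Chandgotia and Meyerovitch \cite{CM} used height functions to prove that non-frozen adapted Markov random fields are fully supported when $\HH$ is a cycle of length other than four, which gives entropy minimality for those graphs. Chandgotia \cite{C} extended this to connected graphs without four-cycles, and conjectured that for $d=2$ connectedness alone suffices.

Our results and the plan of the paper are as follows.

In Section \ref{sec:support} we prove that if $\HH$ is connected then every shift-invariant equilibrium state is fully supported (Theorem \ref{thm:support}). This settles the conjecture just mentioned, in all dimensions.

The main result is Theorem \ref{thm:main}. It states that every equilibrium state is invariant under all automorphisms of $\Z^d$ which preserve parity, that it is Markov across all coordinate and diagonal hyperplanes, and that its tail consists of the events invariant under even translations. In particular each phase is reflection positive, and there are no phases with longer periods, with a preferred axis or with quasiperiodic order. For $d=2$ we prove this for \emph{every} isotropic interaction. For $d\ge3$ we prove it when $T$ has positive entries and is invertible. That is the generic case in the absence of hard constraints, and it includes the ferromagnetic and antiferromagnetic Potts models at all finite positive temperatures. For the remaining interactions in $d\geq3$ we obtain the theorem only under the assumption that there are at most countably many ergodic phases.

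Both theorems rest on the fact, proved in Section \ref{sec:folding}, that an equilibrium state can be folded along a mirror of the lattice with no loss of pressure at all. The folded measure is then a Gibbs state and can be folded again. Three known ideas enter here: gluing slabs in a Markovian way cannot lower the pressure \cite{Kuik,GKS}; conditionally independent copies give lower bounds for numbers of homomorphisms \cite{KR,CL}; and reflection positivity through sites \cite{FILS}. In Section \ref{sec:structure} we reduce the main theorem to the statement that all phases have period two, which is proved in Sections \ref{sec:period} and \ref{sec:plane}. The planar case is a counting argument. A phase with a longer period could be folded in so many distinguishable ways that the boundary of a large square would be unable to record which one was used.

\section{Background and Notation}

\subsection{Hom-shifts and isotropic interactions}
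Throughout, $d\ge2$, the set $\A$ is finite and $T:\A\times\A\to[0,\infty)$ is symmetric and not identically zero. Single-site weights $w>0$ are covered by replacing $T(a,b)$ with $T(a,b)(w(a)w(b))^{1/2d}$. Let $\HH$ be the graph on $\A$, with loops allowed, in which $a$ and $b$ are adjacent when $T(a,b)>0$. We identify $\Z^d$ with its standard Cayley graph and put $X:=\Hom(\Z^d,\HH)$.

The shifts are $(\sigma_nx)_m:=x_{m+n}$. For $W\subset\Z^d$ we write $\partial W$ for the outer vertex boundary, $[x]_W$ for the cylinder set, $\F_W$ for the $\sigma$-algebra generated by $x|_W$, and $\mu|_W$ for the marginal of a measure $\mu$. The \emph{tail} is $\Tail:=\bigcap_{W\text{ finite}}\F_{W^c}$. If $\phi:\Z^d\to\Z^d$ is a graph homomorphism and $x\in X$ then $x\circ\phi\in X$; we denote by $\phi^*\mu$ the law of $x\circ \phi$ when $x$ has law $\mu$.

\subsection{Gibbs states and equilibrium states}
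For finite $W$ and $x\in X$, let $\gamma_W(\cdot\mid x)$ be the probability measure on $\{y\in X: y|_{W^c}=x|_{W^c}\}$ proportional to the product of $T(y_u,y_v)$ over the edges meeting $W$. Its marginal on $W$ depends only on $x|_{\partial W}$. A probability measure $\mu$ on $X$ is a \emph{Gibbs state} if its conditional law given $\F_{W^c}$ is $\gamma_W$ for all finite $W$. Weak limits of Gibbs states are Gibbs states. A Gibbs state is \emph{adapted} in the sense of \cite{CM}: if $y\in\supp(\mu)$ and $y'\in X$ differs from $y$ at finitely many sites, then $y'\in\supp(\mu)$.

Writing $\Ent$ for Shannon entropy, put
$$F_\mu(W):=\Ent_\mu(x|_W)+\sum_{\text{edges }\{u,v\}\subset W}\int\log T(x_u,x_v)\,d\mu .$$
A probability measure on $X$ is \emph{periodic} if it is invariant under a subgroup of $\Z^d$ of finite index. Its \emph{pressure} is $p(\mu):=\lim_N N^{-d}F_\mu([0,N)^d)$. This is an affine function of $\mu$, invariant under the automorphisms of $\Z^d$. Let $P$ be its maximum over shift-invariant measures. Averaging over translates shows that $p(\mu)\le P$ for all periodic $\mu$. By an \emph{equilibrium state} we always mean a periodic measure with $p(\mu)=P$.

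\begin{thm*}[Lanford-Ruelle, Dobrushin; see {\cite[Chapter 4]{Ruelle}}]
Every equilibrium state is a Gibbs state. If some vertex of $\HH$ is adjacent to all vertices, itself included, then every periodic Gibbs state is an equilibrium state.
\end{thm*}

The first assertion needs no mixing assumption on $X$. The theorem is usually stated for shift-invariant measures, and the periodic case follows by recoding $X$ in blocks.

\subsection{Mirrors and slabs}
A \emph{root} is a vector $\alpha=\pm e_i$ or $\alpha=\pm e_i\pm e_j$ with $i\ne j$. Given a root $\alpha$, we call $\langle\alpha,n\rangle$ the \emph{level} of $n$ and put $\alpha^\vee:=2\alpha/\langle\alpha,\alpha\rangle$. For integers $t$ and $a\le b$, define the \emph{mirror} $L_t$, the \emph{slab} $S[a,b]$ and the \emph{reflection} $\theta_t$ by
$$L_t:=\{n:\langle\alpha,n\rangle=t\},\qquad S[a,b]:=\bigcup_{t=a}^bL_t,\qquad \theta_t(n):=n-(\langle\alpha,n\rangle-t)\alpha^\vee .$$
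The levels of adjacent sites differ by at most one, so $L_t$ separates the sites above it from those below it. The map $\theta_t$ is an automorphism of $\Z^d$ which fixes $L_t$ pointwise, and $\theta_{t+1}\theta_t$ is the translation by $\alpha^\vee$. We call an automorphism \emph{even} if it preserves the parity of the sum of the coordinates. As $\alpha$ and $t$ vary, the reflections generate the group of even automorphisms.

\subsection{Entropy rates}
For a stationary finite-valued process $U$ indexed by $\Z^{d-1}$, let $h(U)$ be its entropy per site. If $U,V$ are jointly stationary then $h(U,V)=h(V)+h(U\mid V)$, where in the last term we condition on the whole process $V$ \cite{WZ}. Hence for jointly stationary $U,V,U'$,
\begin{equation}\label{eq:ssa}
h(U,V,U')+h(V)\le h(U,V)+h(V,U'),
\end{equation}
with equality if $U$ and $U'$ are conditionally independent given $V$. The same is true when everything is further conditioned on an invariant $\sigma$-algebra.

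\section{Folding equilibrium states}\label{sec:folding}

Fix a root $\alpha$ for this section.

\subsection{The deficit of a slab measure}
A \emph{slab measure} is a probability measure $\rho$ on $\Hom(S[a,b],\HH)$ which is invariant under a subgroup of finite index of $L_0\cong\Z^{d-1}$. Let $D_N\subset L_0$ be the cube of side $N$ in some basis of $L_0$, let $u$ be a unit vector of level one, and put $W_N[a,b]:=\bigcup_{t=a}^b(D_N+tu)$. Define
$$\bar F_\rho[a,b]:=\lim_{N\to\infty}N^{-(d-1)}F_\rho(W_N[a,b])$$
and the \emph{deficit}
$$\delta_\rho[a,b]:=(b-a)P-\bar F_\rho[a,b]+\tfrac12\bar F_\rho[a,a]+\tfrac12\bar F_\rho[b,b].$$
We use the same notation for the marginals of a measure on a wider slab or on $\Z^d$.

Suppose that we are given measures on finitely or infinitely many consecutive slabs $S[t_i,t_{i+1}]$, and that neighboring measures have the same marginal on their common mirror. Their \emph{concatenation} is the unique measure with these marginals under which, for every $i$, the two sides of $L_{t_i}$ are conditionally independent given $\F_{L_{t_i}}$. It is carried by homomorphisms, because each edge lies in one of the slabs. By uniqueness it has every symmetry of the data.

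The \emph{zigzag} of a measure $\rho$ on $S[a,b]$, $a<b$, is the concatenation of the images of $\rho$ under the group generated by $\theta_a$ and $\theta_b$. It is a measure on $X$ which extends $\rho$ and is invariant under this group. The zigzag of a slab measure is periodic.

\begin{lemma}\label{lem:deficit}
\begin{enumerate}
\item The deficit is affine in $\rho$, and is unchanged when $\rho$ is moved by a translation or by a reflection $\theta_t$.
\item For $a<b<c$ we have $\delta_\rho[a,c]\ge\delta_\rho[a,b]+\delta_\rho[b,c]$. Equality holds if the two sides of $L_b$ are conditionally independent given $\F_{L_b}$.
\item If $\mu$ is periodic then $\frac1m\delta_\mu[a,a+m]\to P-p(\mu)$ as $m\to\infty$.
\item The deficit of every slab measure is non-negative.
\item A periodic measure $\mu$ is an equilibrium state if and only if $\delta_\mu[a,b]=0$ for all $a<b$.
\end{enumerate}
\end{lemma}

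\begin{proof}
(1) Entropy rates are affine. A translation or a reflection $\theta_t$ maps $W_N[a,b]$ to a set which differs from some $W_N[a',b']$ in $O(N^{d-2})$ sites, and it preserves the edge weights since $T$ is symmetric.

(2) The claim is that $\bar F_\rho[a,c]+\bar F_\rho[b,b]\le\bar F_\rho[a,b]+\bar F_\rho[b,c]$. Each edge is counted equally often on the two sides, so this is \eqref{eq:ssa}.

(3) The terms $\bar F_\mu[t,t]$ are bounded. The entropy per site of a periodic measure is the infimum of the normalized entropies of boxes whose sides are multiples of the period. It may therefore be computed by letting first $N$ and then $m$ tend to infinity, and so $\frac1m\bar F_\mu[a,a+m]\to p(\mu)$.

(4) Let $\nu$ be the zigzag of $\rho$. By (1) and (2), $\delta_\nu[a,a+m(b-a)]=m\,\delta_\rho[a,b]$. By (3), $\delta_\rho[a,b]=(b-a)(P-p(\nu))\ge0$.

(5) If all deficits vanish then $p(\mu)=P$ by (3). Suppose that $\delta_\mu[a,b]>0$. The slab $S[0,m]$ contains a number of disjoint translates of $S[a,b]$ by periods of $\mu$ which grows linearly in $m$. By (2) and (4), $\delta_\mu[0,m]$ grows linearly, so $p(\mu)<P$.
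\end{proof}

By (2) and (3), \emph{a periodic concatenation of slab measures of deficit zero is an equilibrium state}. In particular this applies to the zigzag of $\mu|_{S[a,b]}$ for any equilibrium state $\mu$.

\subsection{Walks and foldings}
A \emph{walk} is a map $g:\Z\to\Z$ such that $|g(t+1)-g(t)|=1$ and $g(t)\equiv t \pmod 2$ for all $t$. We call $g(t+1)-g(t)$ its \emph{step at time $t$}. The associated \emph{folding} of $\Z^d$ is
$$\hat g(n):=n+\tfrac12(g(t)-t)\,\alpha^\vee\qquad\text{for }n\in L_t .$$
On $S[a,b]$ it is a translation if $g$ increases on $[a,b]$ and a reflection if $g$ decreases on $[a,b]$. In particular $\hat g$ is a graph homomorphism.

Let $\EE$ be the weak closure of the set of equilibrium states. It is a compact set of Gibbs states, and it does not depend on $\alpha$.

\begin{prop}\label{prop:fold}
Let $\mu\in\EE$ and let $g$ be a walk. There exists $\nu\in\EE$ which agrees with $\hat g^*\mu$ on every slab $S[a,b]$ such that $g$ is monotone on $[a,b]$. If $g(t)=|t|$, then $\nu$ can be chosen so that moreover $y\circ\hat g\in\supp(\nu)$ for all $y\in\supp(\mu)$.
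\end{prop}

\begin{proof}
Choose equilibrium states $\mu_R\to\mu$, $R\in\mathbb N$. Cut $[-R,R]$ at the turning points of $g$. On each of the resulting slabs, $\hat g^*\mu_R$ is a translate or a reflection of a marginal of $\mu_R$, so it has deficit zero. The concatenation of these pieces is a slab measure on $S[-R,R]$ of deficit zero, and its zigzag $\nu_R$ is an equilibrium state. Any limit point $\nu$ of $(\nu_R)$ has the first property.

Suppose that $g(t)=|t|$ and $y\in\supp(\mu)$. Let $W$ be a finite set of sites of non-negative level. For large $R$ the construction gives
$$\nu_R\big([y\circ\hat g]_{W\cup\theta_0W}\big)=\int\mu_R\big([y]_W\mid\F_{L_0}\big)^2\,d\mu_R\ \ge\ \mu_R([y]_W)^2 .$$
Hence $\nu([y\circ\hat g]_{W\cup\theta_0W})\ge\mu([y]_W)^2>0$.
\end{proof}

\section{Equilibrium states are fully supported}\label{sec:support}

The goal of this section is the following theorem.

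\begin{thm}\label{thm:support}
Suppose that $\HH$ is connected. Then in every dimension, each shift-invariant equilibrium state $\mu$ satisfies $\supp(\mu)=X$. In particular $\Hom(\Z^d,\HH)$ is entropy minimal.
\end{thm}

The support of a Gibbs state is closed under finite modifications. This alone says little, since $X$ may contain frozen points. Folding turns a modification in a half-space into a finite one. By a \emph{coordinate half-space} we mean a set $\{n:n_i\ge t\}$ or $\{n:n_i\le t\}$.

\begin{lemma}\label{lem:halfspace}
Let $\mu$ be a shift-invariant equilibrium state. If $y\in\supp(\mu)$ and $y'\in X$ agree on a coordinate half-space, then $y'\in\supp(\mu)$.
\end{lemma}

\begin{proof}
After applying an automorphism, the half-space is $\{n_1\ge t\}$. Let $W$ be finite; we must show that $\mu([y']_W)>0$. Translating $y$, $y'$ and $W$, and changing $t$ accordingly, we may assume that $W$ lies in the cone
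$$C:=\{n: n_1\ge|n_j|\text{ for all }j\}.$$
Let $\phi_1,\ldots,\phi_{2d-1}$ be the foldings given by $g(t)=|t|$ and the roots
$$e_1,\quad e_1-e_2,\quad e_1+e_2,\quad\ldots,\quad e_1-e_d,\quad e_1+e_d$$
in this order, and let $\phi:=\phi_{2d-1}\circ\cdots\circ\phi_1$. For each of these roots the sites of $C$ have non-negative level, so $\phi$ fixes $C$ pointwise. The first folding replaces $n_1$ by $|n_1|$. The two foldings involving $e_j$ change only the coordinates $1$ and $j$, and together they replace a non-negative $n_1$ by $\max(n_1,|n_j|)$. Thus the first coordinate of $\phi(n)$ is $\|n\|_\infty$.

Apply Proposition \ref{prop:fold} with $\phi_{2d-1}$, then with $\phi_{2d-2}$, and so on. We obtain $\nu\in\EE$ such that $\nu|_C=\mu|_C$ and $y\circ\phi\in\supp(\nu)$. The point $y'\circ\phi\in X$ agrees with $y\circ\phi$ wherever $\|n\|_\infty\ge t$. Since $\nu$ is a Gibbs state, $y'\circ\phi\in\supp(\nu)$. Therefore $\mu([y']_W)=\nu([y'\circ\phi]_W)>0$.
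\end{proof}

Let $\approx$ be the equivalence relation on $X$ generated by agreement on a coordinate half-space.

\begin{lemma}\label{lem:connect}
If $\HH$ is connected and $y,z\in X$, then $y\approx z$ or $y\approx\sigma_{e_1}z$.
\end{lemma}

\begin{proof}
Let $\psi_i:\Z^d\to\Z^d$ replace $n_i$ by its residue modulo $2$ in $\{0,1\}$, and let $\psi_i'$ do so only when $n_i\le0$. Both are graph homomorphisms. The point $y\circ\psi_i'$ agrees with $y$ on $\{n_i\ge0\}$ and with $y\circ\psi_i$ on $\{n_i\le0\}$, so $y\approx y\circ\psi_i$. Doing this for each $i$, and noting that $\approx$ is shift-invariant, we may assume that $y$ and $z$ are invariant under $2\Z^d$.

Let $\HH_k$ be the graph on $\Hom(\{0,1\}^k,\HH)$ in which two homomorphisms are adjacent if their values at each site are adjacent. Then $\HH_0=\HH$, and the vertices of $\HH_{k+1}$ are the oriented edges of $\HH_k$. Consecutive oriented edges $(a,b)$ and $(b,c)$ are adjacent in $\HH_{k+1}$. By induction every $\HH_k$ is connected and has an edge.

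The points of $X$ which are invariant under $2e_2,\ldots,2e_d$ correspond to the bi-infinite paths in $\HH_{d-1}$, indexed by $n_1$. By connectedness there is such a path which follows $y$ for $n_1\le0$ and follows a translate of $z$ along $e_1$ for all large $n_1$. That translate is $z$ or $\sigma_{e_1}z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
The set $\supp(\mu)$ is non-empty and shift-invariant, and by Lemma \ref{lem:halfspace} it is a union of $\approx$-classes. By Lemma \ref{lem:connect} it equals $X$. Now let $T$ be the adjacency matrix of $\HH$. By the variational principle, a subshift of $X$ with full entropy carries a shift-invariant equilibrium state, so it equals $X$.
\end{proof}

\section{The structure of equilibrium states}\label{sec:structure}

We now state the main result. The graph $\HH$ need not be connected.

\begin{thm}\label{thm:main}
Let $T$ be an isotropic interaction on $\Z^d$, and assume one of the following:
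\begin{enumerate}[\upshape(A)]
\item $d=2$;
\item the matrix $T$ has positive entries and is invertible;
\item there are at most countably many ergodic shift-invariant equilibrium states.
\end{enumerate}
Then every equilibrium state $\mu$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item It is invariant under all even automorphisms of $\Z^d$.
\item For every root and every $t$, the configurations on the two sides of the mirror $L_t$ are conditionally independent given $\F_{L_t}$.
\item Modulo $\mu$, the tail $\Tail$ is the $\sigma$-algebra of events invariant under the even translations.
\end{enumerate}
\end{thm}

\textbf{Remark:} In case (B), and whenever $X$ has a safe symbol, every periodic Gibbs state is an equilibrium state, so the theorem applies to all of them.

We deduce the theorem from the next proposition, whose proof occupies Sections \ref{sec:period} and \ref{sec:plane}.

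\begin{prop}\label{prop:period}
Under any one of {\upshape(A)}, {\upshape(B)}, {\upshape(C)}, every equilibrium state is invariant under $2\Z^d$.
\end{prop}

\subsection{Symmetry and the global Markov property}
\begin{proof}[Proof of Theorem \ref{thm:main}, parts {\upshape(1)} and {\upshape(2)}]
Fix a root, a level $t$ and an even $m>0$. The zigzag $\nu$ of $\mu|_{S[t,t+2m]}$ is an equilibrium state. By Proposition \ref{prop:period}, both $\mu$ and $\nu$ are invariant under $2\Z^d$. Some vector in $2\Z^d$ translates $S[t-m,t+m]$ onto $S[t,t+2m]$, so $\mu$ and $\nu$ agree on $S[t-m,t+m]$. By construction $\nu$ is invariant under $\theta_t$, and under $\nu$ the two sides of $L_t$ are conditionally independent given $\F_{L_t}$. Letting $m\to\infty$, we see that $\mu$ has the same two properties. Finally, the reflections generate the even automorphisms.
\end{proof}

It follows that an equilibrium state is the zigzag of its own marginal on $S[0,1]$.

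\subsection{The tail}
We will fold $\mu$ conditionally on its tail. This is possible because the tail of a Markov random field carries no entropy, an idea which is also behind the results of \cite{dHS}.

\begin{proof}[Proof of Theorem \ref{thm:main}, part {\upshape(3)}]
Take $\alpha=e_1$. Let $Uf:=f\circ\sigma_{2e_1}$ on $L^2(\mu)$, and let $\Pi$ be the orthogonal projection onto the $U$-invariant functions. For local $f$, the function $\Pi f$ is a limit of ergodic averages and so is tail measurable. By density, the range of $\Pi$ is contained in $L^2(\Tail)$.

\emph{Step 1: $U^m\to\Pi$ weakly.} Let $Y_j:=(\sigma_{2je_1}x)|_{L_0}$. By (1) and (2), $(Y_j)$ is a stationary Markov chain whose transition operator $M$ satisfies
$$\langle\varphi,M\varphi'\rangle=\int\E\big(\varphi(Y_0)\mid\F_{L_1}\big)\,\E\big(\varphi'(Y_0)\mid\F_{L_1}\big)\,d\mu .$$
Thus $M$ is a positive semidefinite contraction, and its powers converge. If $f,f'$ depend only on sites with $|n_1|\le2c$, then by (2) there are $\varphi,\varphi'$ such that $\langle f,U^mf'\rangle=\langle\varphi,M^{m-2c}\varphi'\rangle$ for all $m\ge 2c$. So $U^m$ converges weakly, and by the mean ergodic theorem the limit is $\Pi$. Consequently, for each $s\geq 1$, the strong limit of the ergodic averages of $U^s$ is also $\Pi$.

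\emph{Step 2: folding given the tail.} Fix an even $s>0$. Let $\xi$ have law $\mu$ and put $\mu_\xi:=\mu(\cdot\mid\Tail)(\xi)$. Let $\nu_\xi$ be the zigzag of $\mu_\xi|_{S[0,s]}$, and let $\nu:=\int\nu_\xi\,d\mu(\xi)$. Equivalently, we glue reflected copies of a single joint law of $(\xi,x|_{S[0,s]})$, conditionally independently given $\xi$ and the common mirror. The resulting law of $(\xi,x)$ is invariant under simultaneous translations by $2L_0$, and each $\nu_\xi$ is invariant under $2se_1$. So $\nu$ is periodic. We claim that $\nu=\mu$.

Let $\delta'_\mu$ and $\delta'_\nu$ be the deficits computed with all entropies conditioned on $\Tail$ and on $\xi$ respectively. They satisfy Lemma \ref{lem:deficit}(2), by the conditional form of \eqref{eq:ssa}. Since $\mu$ is a Gibbs state, for finite $W$ we have
$$\Ent_\mu(x|_W\mid\Tail)\ \ge\ \Ent_\mu(x|_W\mid\F_{W^c})\ =\ \Ent_\mu(x|_W\mid\F_{\partial W})\ \ge\ \Ent_\mu(x|_W)-|\partial W|\log|\A| .$$
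Taking $W=W_N[0,ms]$ and letting $N\to\infty$ gives
$$m\,\delta'_\mu[0,s]\ \le\ \delta'_\mu[0,ms]\ \le\ \delta_\mu[0,ms]+2\log|\A|\ =\ 2\log|\A| .$$
As $m$ is arbitrary, $\delta'_\mu[0,s]\le0$. Removing the conditioning does not decrease the entropy rate of a slab, and increases that of a mirror by at most $\log|\A|$. Hence
$$\delta_\nu[0,ms]\ \le\ \delta'_\nu[0,ms]+\log|\A|\ =\ m\,\delta'_\mu[0,s]+\log|\A|\ \le\ \log|\A| .$$
By Lemma \ref{lem:deficit}(3), $\nu$ is an equilibrium state. It agrees with $\mu$ on $S[0,1]$, and each of the two is the zigzag of this marginal. So $\nu=\mu$.

\emph{Step 3: conclusion.} Let $f$ be a local function of the sites in $S[0,s]$, and put $f_m:=\frac1m\sum_{j=0}^{m-1}U^{sj}f$. Since $\nu_\xi$ is invariant under $2se_1$, we have $\nu_\xi(f_m)=\mu_\xi(f)$. By Step 2 and Jensen's inequality,
$$\|f_m\|^2=\int\nu_\xi(f_m^2)\,d\mu(\xi)\ \ge\ \int\mu_\xi(f)^2\,d\mu(\xi)=\|\E(f\mid\Tail)\|^2 .$$
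By Step 1, $\|\Pi f\|\ge\|\E(f\mid\Tail)\|$. Because the range of $\Pi$ lies in $L^2(\Tail)$, this forces $\E(f\mid\Tail)=\Pi f$. Both projections commute with $U$ and $s$ is arbitrary, so they agree on all local functions and are equal.

The same holds in every coordinate direction, so every $E\in\Tail$ is invariant under $2\Z^d$ modulo $\mu$. If $0<\mu(E)<1$ then $\mu(\cdot\mid E)$ and $\mu(\cdot\mid E^c)$ are periodic, and they are equilibrium states because the pressure is affine. By (1), $E$ is invariant modulo $\mu$ under all even automorphisms. Conversely, the indicator of an event invariant under the even translations lies in the range of $\Pi$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}:
\begin{enumerate}[\upshape(i)]
\item Every equilibrium state $\mu$ is reflection positive in every mirror: $\int f(x)f(x\circ\theta_t)\,d\mu\ge0$ for all bounded real $f$ depending on the sites of level at least $t$.
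\item Almost every extremal component of an equilibrium state is invariant under all even automorphisms.
\item Every ergodic shift-invariant equilibrium state has the form $\frac12(\mu_0+\sigma_{e_1}\mu_0)$, where $\mu_0$ is an equilibrium state with trivial tail.
\item Distinct equilibrium states with trivial tails have mutually singular marginals on every mirror.
\end{enumerate}
\end{corollary}

\begin{proof}
The integral in (i) equals $\int\E(f\mid\F_{L_t})^2d\mu$. For (ii), we have just seen that tail events are invariant under even automorphisms. For (iii), let $\mu_0$ be an ergodic component for the even translations, which form a subgroup of index two, and apply (3). For (iv), sample from the average of the two states. Ergodic averages along $\pm\alpha^\vee$ show that the state used can be read off from either side of the mirror. By (2) it is conditionally independent of itself given the mirror, so it is determined by the mirror.
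\end{proof}

\section{Period two and oriented slabs}\label{sec:period}

In this section $\alpha=e_1$. We prove Proposition \ref{prop:period} in cases (B) and (C), and prepare case (A).

\subsection{Invertible interactions}

\begin{lemma}\label{lem:continuation}
Suppose that $T$ has positive entries and is invertible. Then two Gibbs states which agree on $S[0,1]$ are equal.
\end{lemma}

\begin{proof}
By induction and symmetry, it is enough to show that for a Gibbs state $\mu$ and $a<b$, the marginal on $S[a,b]$ determines the marginal on $S[a,b+1]$. Let $W\subset L_b$ be finite and $W':=W+e_1$. Let $D\subset S[a,b]\setminus W$ be a finite set containing $\partial W\setminus W'$. For patterns $x$, $y$, $z$ on $W$, $W'$, $D$, the Gibbs property gives
$$\mu\big([x]_W\cap[y]_{W'}\cap[z]_D\big)=w(x,z)\prod_{v\in W}T(x_v,y_{v+e_1})\;q_\mu(y,z).$$
Here $w(x,z)>0$ is the weight of the other edges meeting $W$, and $q_\mu(y,z)$ does not depend on $x$. Summing over $y$,
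$$\frac{\mu([x]_W\cap[z]_D)}{w(x,z)}=\big(T^{\otimes W}q_\mu(\cdot,z)\big)(x)\qquad\text{for all }x\in\A^W .$$
Since $T^{\otimes W}$ is invertible, $\mu|_{S[a,b]}$ determines $q_\mu$, and hence the marginal on $W\cup W'\cup D$. Every finite subset of $S[a,b+1]$ is contained in a set of this form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period} in case {\upshape(B)}]
An equilibrium state $\mu$ and the zigzag of $\mu|_{S[0,1]}$ are Gibbs states which agree on $S[0,1]$. So they are equal, and $\mu$ is invariant under $2e_1$. The other directions are alike.
\end{proof}

\subsection{Oriented slabs}
The next lemma holds for all $T$ and $d$. It extracts from a counterexample a slab which can be inserted either way round, and whose orientation is visible.

\begin{lemma}\label{lem:oriented}
Suppose that some equilibrium state is not invariant under $2\Z^d$. Then there are an even $s>0$ and a slab measure $\rho^+$ on $S[0,s]$, invariant under $sL_0$, such that:
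\begin{enumerate}[\upshape(a)]
\item $\rho^+$ has deficit zero;
\item its marginal on $L_s$ is the translate by $se_1$ of its marginal on $L_0$;
\item $\rho^+$ and its mirror image $\rho^-:=\theta_{s/2}^*\rho^+$ are mutually singular.
\end{enumerate}
\end{lemma}

\begin{proof}
After permuting the coordinates, the given state $\mu$ is not invariant under $2e_1$. So it fails to be invariant under one of $\theta_0,\theta_1$, and after a translation we may assume that this is $\theta_0$. Choose an even $s$ such that $\mu$ is invariant under $\frac s2\Z^d$, and so large that $\mu|_{S[-s/2,s/2]}$ is not invariant under $\theta_0$. Then $\rho:=\mu|_{S[0,s]}$ satisfies (a) and (b), and $\rho\neq\theta^*\rho$ for $\theta:=\theta_{s/2}$.

Let $\kappa$ be the positive part of the signed measure $\rho-\theta^*\rho$. Its negative part is $\theta^*\kappa$. Thus $\kappa\ne0$, the measures $\kappa$ and $\theta^*\kappa$ are mutually singular, $\kappa\le\rho$, and $\kappa$ is invariant under $sL_0$. Let $\rho^+$ be $\kappa$ normalized to have mass one. Then (c) holds. Since $\rho$ is a convex combination of $\rho^+$ and another slab measure, with positive weight on $\rho^+$, parts (1) and (4) of Lemma \ref{lem:deficit} give (a). Finally, (b) for a measure says exactly that it has the same marginal on $L_0$ as its mirror image. This passes from $\rho$ to $\kappa$ because $\kappa-\theta^*\kappa=\rho-\theta^*\rho$.
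\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period} in case {\upshape(C)}]
Suppose that the conclusion fails, and take $\rho^\pm$ from Lemma \ref{lem:oriented}. For $w\in\{+,-\}^\Z$, place a translate of $\rho^{w_j}$ on $S[js,(j+1)s]$ for each $j$, and let $\nu_w$ be the concatenation. For $0<q<1$ let $\mu_q$ be the average of $\nu_w$ over independent signs, each equal to $+$ with probability $q$. It is invariant under $s\Z^d$. Its marginal on $S[0,ms]$ is a finite mixture of slab measures of deficit zero, so $\mu_q$ is an equilibrium state. By (c), the sequence $w$ can almost surely be read from the configuration. Hence the measures $\mu_q$ are pairwise singular.

Each $\mu_q$ is absolutely continuous with respect to the average of its translates, which is a mixture of ergodic shift-invariant equilibrium states. Under (C), all the $\mu_q$ are therefore absolutely continuous with respect to a single probability measure. This is impossible for an uncountable family of pairwise singular measures.
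\end{proof}

\section{Period two in the plane}\label{sec:plane}

It remains to prove Proposition \ref{prop:period} for $d=2$. Assume that it fails, and take $s$ and $\rho^\pm$ from Lemma \ref{lem:oriented}.

The idea is to begin with a row of slabs which all face the same way, and to make $N$ vertical pleats in it. A pleat is a pair of parallel folds, so it creates one reversed slab. The pleats are made in $k$ rounds, with one diagonal pleat before each round. A diagonal pleat displaces the vertical pleats already present, but not those made later. The final Gibbs state therefore shows in which round each pleat was made. This amounts to $N\log k$ units of information inside a square whose perimeter is at most a constant times $N$, the constant being independent of $k$.

\subsection{Columns and their signs}
We choose constants in the following order. Let $k$ be an integer with
\begin{equation}\label{eq:k}
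k>4|\A|^{84s}.
\end{equation}
Choose $0<\eta<\frac14$ so that $e^{3k\beta(2\eta)}\le2$, where $\beta(q):=-q\log q-(1-q)\log(1-q)$. The measures $\rho^\pm$ are mutually singular and invariant under $se_2$. So there are an integer $\ell\ge1$ and a set $E$ of patterns on $[0,s]\times[0,\ell s]$ with
$$\rho^+(E)\ge1-\eta,\qquad\rho^-(E)\le\eta .$$
Finally put $r:=\ell+1$, $N:=kr$ and $\Lambda:=[-10Ns,10Ns]^2$.

For $t,b\in\Z$ define the \emph{column}
$$Q(t,b):=[ts,(t+1)s]\times[bs,(b+\ell)s].$$
We say that a measure has \emph{sign} $\pm1$ on a column if its marginal there is the translate of $\rho^\pm|_{Q(0,0)}$. For a column $Q$, let $\tau_Q(x):=1$ if $x|_Q$ is a translate of a pattern in $E$, and $\tau_Q(x):=-1$ otherwise. If $\nu$ has sign $\epsilon$ on $Q$, then
\begin{equation}\label{eq:test}
\nu(\tau_Q\ne\epsilon)\le\eta .
\end{equation}
Let $\nu_0$ be the concatenation of the translates of $\rho^+$ by multiples of $se_1$. It is an equilibrium state and has sign $+1$ on every column.

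Proposition \ref{prop:fold} gives two operations on $\EE$. In each case we fix any one measure provided by that proposition.

For a walk $g$, use the root $e_1$ and the walk which sends $ts$ to $g(t)s$ and is linear in between. Call the resulting measure $V_g\nu$. Then:
\begin{itemize}
\item[(V)] If $\nu$ has sign $\epsilon$ on $Q(\min(g(t),g(t+1)),b)$, then $V_g\nu$ has sign $\epsilon\cdot(g(t+1)-g(t))$ on $Q(t,b)$.
\end{itemize}

For $c\in\Z$, use the root $e_1+e_2$ and the walk which equals $t$ for $t\le cs$, decreases on $[cs,(c+1)s]$, and equals $t-2s$ afterwards. Call the resulting measure $D_c\nu$. The folding is the identity up to level $cs$, and is the translation by $(-s,-s)$ from level $(c+1)s$ on. The levels in $Q(t,b)$ range from $(t+b)s$ to $(t+b+r)s$. So if $\nu$ has sign $\epsilon$ on $Q(t,b)$, then:
\begin{itemize}
\item[(D1)] $D_c\nu$ has sign $\epsilon$ on $Q(t,b)$, provided that $t+b+r\le c$;
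\item[(D2)] $D_c\nu$ has sign $\epsilon$ on $Q(t+1,b+1)$, provided that $t+b\ge c-1$.
\end{itemize}

\subsection{Writing a message}
Let $A$ be an $r$-element subset of $\{0,2,\ldots,4N-2\}$. Define a walk $g_A$ by $g_A(t)=t$ for $t\le0$ and the following rule: it always steps up, except that for each $a\in A$ it steps down once, on first reaching $a+1$. Then
$$t-2r\le g_A(t)\le t\quad\text{for all } t,\qquad g_A(t)\ge0\quad\text{for }t\ge0 .$$
The walk steps down exactly $r$ times, always at an odd time in $(0,6N)$, and it determines $A$.

Given such sets $A_1,\ldots,A_k$, write $g_j:=g_{A_j}$ and $G_j:=g_1\circ\cdots\circ g_j$, with $G_0$ the identity. Walks preserve parity, so $G_j$ steps up at every even time. It equals $t$ for $t\le0$ and $t-2jr$ for large $t$, so it steps down exactly $jr\le N$ times. We call $\mathbf m=(A_1,\ldots,A_k)$ a \emph{message} if
\begin{equation}\label{eq:message}
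G_{j-1}(a)-G_{j-1}(a-1)=1\qquad\text{for all }1\le j\le k\text{ and }a\in A_j .
\end{equation}
Once $A_1,\ldots,A_{j-1}$ are chosen, \eqref{eq:message} excludes at most $N$ of the $2N$ candidates for membership in $A_j$. So the number of messages is at least
\begin{equation}\label{eq:count}
\binom Nr^k\ge\Big(\frac Nr\Big)^{rk}=k^N .
\end{equation}

For a message $\mathbf m$, put $c_j:=-jr$ and define
$$\nu_j:=V_{g_j}D_{c_j}\nu_{j-1}\quad(1\le j\le k),\qquad\nu^{\mathbf m}:=\nu_k .$$
All these measures belong to $\EE$, and so they are Gibbs states.

\subsection{Reading a message}

\begin{lemma}\label{lem:below}
If $0\le j\le k$ and $t+b+r\le c_j$, then $\nu_j$ has sign $G_j(t+1)-G_j(t)$ on $Q(t,b)$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. For $j\ge1$ let $v:=\min(g_j(t),g_j(t+1))\le t$. Then $v+b+r\le c_j\le c_{j-1}$. By induction and (D1), $D_{c_j}\nu_{j-1}$ has sign $G_{j-1}(v+1)-G_{j-1}(v)$ on $Q(v,b)$. Now apply (V).
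\end{proof}

\begin{lemma}\label{lem:read}
For each $1\le j\le k$ and each odd $t\in(0,6N)$ there is a column $Q^{\mathbf m}_{j,t}\subset\Lambda$ on which $\nu^{\mathbf m}$ has sign $g_j(t+1)-g_j(t)$. Its position depends only on $j$, $t$, the number $g_j(t)$ and the walks $g_{j+1},\ldots,g_k$.
\end{lemma}

\begin{proof}
Put $b:=c_j+2-g_j(t)$ and $v:=\min(g_j(t),g_j(t+1))$. Then
\begin{equation}\label{eq:sum}
(v-1)+(b-1)\in\{c_j-1,\,c_j\}.
\end{equation}
Since $c_j+r=c_{j-1}$, Lemma \ref{lem:below} shows that $\nu_{j-1}$ has sign $G_{j-1}(v)-G_{j-1}(v-1)$ on $Q(v-1,b-1)$. This sign is $+1$. Indeed, if $g_j$ steps up at time $t$ then $v-1=g_j(t)-1$ is even; if it steps down then $v\in A_j$ and \eqref{eq:message} applies. By \eqref{eq:sum} and (D2), $D_{c_j}\nu_{j-1}$ has sign $+1$ on $Q(v,b)$. By (V), $\nu_j$ has sign $\epsilon:=g_j(t+1)-g_j(t)$ on $Q(t,b)$.

We follow this column through the later rounds. Set $(t_j,b_j):=(t,b)$. For $i>j$ let $b_i:=b_{i-1}+1$, and let $t_i$ be the first time at which $g_i$ steps from $t_{i-1}+1$ to $t_{i-1}+2$. Then
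$$t_{i-1}+1\le t_i\le t_{i-1}+1+2r .$$
Suppose that $\nu_{i-1}$ has sign $\epsilon$ on $Q(t_{i-1},b_{i-1})$. We have $t_{i-1}+b_{i-1}\ge t+b\ge c_j\ge c_i$, so by (D2) the measure $D_{c_i}\nu_{i-1}$ has sign $\epsilon$ on $Q(t_{i-1}+1,b_i)$. By (V), $\nu_i$ has sign $\epsilon$ on $Q(t_i,b_i)$.

Put $Q^{\mathbf m}_{j,t}:=Q(t_k,b_k)$. Its definition used only the data listed in the statement. Since $1\le g_j(t)<6N$ and $-N\le c_j\le-r$, we have
$$0<t_k\le6N+k(2r+1)\le9N,\qquad -7N\le b_k,\qquad b_k+\ell\le k\le N .$$
Hence the column lies in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period} in case {\upshape(A)}]
There are $3Nk$ pairs $(j,t)$ as in Lemma \ref{lem:read}. For a pattern $x$ on $\Lambda$ and a message $\mathbf m$, call such a pair an \emph{error} if
$$\tau_{Q^{\mathbf m}_{j,t}}(x)\ne g_j(t+1)-g_j(t).$$
Let $Z_{\mathbf m}$ be the set of patterns with at most $2\eta\cdot3Nk$ errors. By \eqref{eq:test} and Markov's inequality, $\nu^{\mathbf m}(Z_{\mathbf m})\ge\frac12$.

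The message is determined by $x$ and the set of errors. To see this, recover $g_k,g_{k-1},\ldots,g_1$ in turn, each one step at a time starting from $g_j(0)=0$. Only the steps at odd times $t\in(0,6N)$ are in doubt. When such a time is reached we already know $g_j(t)$ and $g_{j+1},\ldots,g_k$. So we can locate $Q^{\mathbf m}_{j,t}$, evaluate $\tau$ there, and reverse the answer if $(j,t)$ is an error. Consequently the number of messages $\mathbf m$ with $x\in Z_{\mathbf m}$ is at most
$$\sum_{i\le2\eta\cdot3Nk}\binom{3Nk}{i}\ \le\ e^{3Nk\beta(2\eta)}\ \le\ 2^N .$$

Since $\nu^{\mathbf m}$ is a Gibbs state,
$$\tfrac12\ \le\ \nu^{\mathbf m}(Z_{\mathbf m})\ \le\ \sum_\omega\gamma_\Lambda(Z_{\mathbf m}\mid\omega),$$
where $\omega$ ranges over the patterns on $\partial\Lambda$ which occur in $X$. For each $\omega$ we have just shown that $\sum_{\mathbf m}\gamma_\Lambda(Z_{\mathbf m}\mid\omega)\le2^N$. Also $|\partial\Lambda|=4(20Ns+1)\le84Ns$. Summing over the messages and using \eqref{eq:count},
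$$\tfrac12k^N\le2^N|\A|^{84Ns}.$$
This contradicts \eqref{eq:k}, and completes the proof of Proposition \ref{prop:period} and of Theorem \ref{thm:main}.
\end{proof}

\section{Conclusion and further problems}

The symmetry of the interaction alone, with no assumption of monotonicity, mixing or temperature, limits the spatial order of a phase to that of a chessboard. Several questions are left open.

\subsection{Hard constraints in higher dimensions}
We have not proved Theorem \ref{thm:main} unconditionally when $d\ge3$ and $T$ is singular or has zero entries. Proper colorings of $\Z^3$ are an example. The construction of Section \ref{sec:plane} stores at most about $N\log N$ units of information in a cube of side $N$, which is less than the size of the boundary once $d\ge3$. By Section \ref{sec:period}, a counterexample would have phases in which two kinds of slab are stacked in any prescribed periodic order. We expect that there is none.

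\subsection{Non-periodic Gibbs states and other separating sets}
Dobrushin's interface states show that periodicity cannot be dropped for $d\ge3$. Suppose that $d=2$ and $T$ has positive entries. Is every Gibbs state invariant under the even automorphisms? Also, are equilibrium states Markov across every infinite separating set, and not only across mirrors?

\subsection{The number of phases and the Bernoulli property}
Does an isotropic interaction on $\Z^2$ always have finitely many ergodic equilibrium states? Is every equilibrium state with trivial tail isomorphic to a Bernoulli shift under the even translations?

\end{document}
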